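# A Threshold Theorem for Holonomic Quantum Computation with a Constant Gap and No Measurements

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that universal holonomic quantum computation (HQC) has an accuracy threshold when a fixed thermal bath is the only sink of entropy. A circuit is realized, with polylogarithmic overhead, as the holonomy of a loop of Hamiltonians whose terms have bounded weight, strength and degree. Along the whole loop the gap is at least a constant, and the ground space is a code of fixed dimension and large distance. The Hamiltonian is never turned off, and the computation uses no measurements, feedback or magic states. The temperature, speed of deformation and coherent control error that can be tolerated are independent of the size of the computation.

## I. Introduction

A long quantum computation can survive noise if the noise is local and weak enough [1,2]. The threshold theorems that establish this are stated for circuits. They assume that entropy is removed by measurements or by a supply of fresh qubits.

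Protection can also come from the Hamiltonian. In HQC [3], information is stored in a degenerate ground space and processed by moving that space slowly around a loop, so an energy gap suppresses thermal excitation. Energy penalties play the same role in adiabatic quantum computation [4]. Suppression alone does not give a threshold: the general guarantee of Ref. [5], for example, needs a penalty that grows with the system size. Correction by cooling, and the obstacles to it, were studied in Ref. [6].

HQC was first combined with fault tolerance in Ref. [7], without a gap protecting the code space. Zheng and Brun [8] supplied such a gap. They converted any fault-tolerant Clifford circuit into an adiabatic loop with constant gap, along which a local error stays correctable. Constant-gap schemes for two-dimensional topological codes followed [9,10]. In Refs. [8,9], errors are removed by turning off the Hamiltonian and measuring syndromes, and universality comes from magic states. Ref. [8] conjectured that a self-correcting memory would keep its protection while being deformed to compute.

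Passive storage is now well understood. Self-correcting memories exist in four dimensions [11,12] and in three [13], and self-correction can survive static perturbations [14]. For computation, the six-dimensional proposal of Ref. [15] completes its gate set with measurements. Dünnweber, Styliaris and Trivedi [16] proved a threshold for autonomous computation in two dimensions. They use engineered dissipation and a concatenated code, and the information is not held in a gapped ground space. We know of no threshold theorem for universal computation inside a gapped ground space with only a thermal bath to remove errors.

In this paper we prove one. A circuit of depth $D$ on $N$ qubits is performed on encoded inputs, with $O(NL^6)$ qubits and in time $O(DL)$, with error $O(NDL^7e^{-L^{1/11}})$. The gap is at least 1 and the ground space has distance $\Omega(L^2)$ at every instant.

The proof has two parts. First, we extend the correspondence of Ref. [8] to non-Clifford gates, parallel gates, ancilla resets and a constant density of faults. The same adiabatic motion that acts on the ground space carries errors into ancillas, where the bath absorbs them. Second, we construct a universal set of loops through low-density parity-check codes, together with a local decoder that works all along them.

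Sec. II fixes the model. Sec. III A gives the scheme, and Sec. III B reduces its noisy dynamics to a circuit with local faults. Sec. IV applies it to toric codes and proves the threshold (Theorem 3). We conclude in Sec. V.

## II. Preliminaries

*Bounded* will mean bounded by a constant independent of the size of the computation, the durations and the noise parameters. The letters $C$ and $c$ denote such positive constants and may change from line to line. A family of operators is *sparse* if each acts on a bounded number of qubits and each qubit is acted on by a bounded number of them.

### A. Holonomic quantum computation

Let the ground projector $P(t)$ of $H(t)$ be continuous and piecewise differentiable. A horizontal lift is a family of isometries $V(t)$ with $VV^\dagger=P$ and $V^\dagger\dot V=0$. If $P(T)=P(0)$, the holonomy is $V(0)^\dagger V(T)$. It depends only on the loop traced by $P(t)$ [3,8].

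### B. Formulation of the thermal problem

We use the adiabatic Markovian master equation [17], with additional local noise:

$$\dot\rho=-i[H(t),\rho]+\sum_{\sigma,\omega}\gamma_\sigma(\omega)\,\mathcal D[A_{\sigma,\omega}(t)]\rho+\sum_j\mathcal V_j(t)\rho. \tag{1}$$

Here $\mathcal D[A]\rho=A\rho A^\dagger-\frac12\{A^\dagger A,\rho\}$, and $\sigma$ runs over all single-qubit Pauli operators. The jump operators are

$$A_{\sigma,\omega}=\sum_E\Pi_{E-\omega}\,\sigma\,\Pi_E,$$

where the $\Pi_E$ are the spectral projectors of $H(t)$. Thus $\omega$ is the energy given to the bath.

Our Hamiltonians will be sparse sums of commuting projectors with bounded integer weights. Then $A_{\sigma,\omega}$ involves only the terms that meet $\sigma$, and $\omega$ is an integer with $|\omega|\le\omega_{\max}=O(1)$. In this range we assume

$$\gamma_\sigma(-\omega)=e^{-\beta\omega}\gamma_\sigma(\omega),\qquad \gamma_\sigma(\omega)\le\gamma_+,\qquad \gamma_\sigma(\omega)\ge\gamma_->0\ \text{ for }\omega\ge1. \tag{2}$$

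The bath acts on every qubit at all times and is not controlled.

The $\mathcal V_j$ are arbitrary Lindblad generators. They include Hamiltonian control errors and any Lamb shift. Time will be divided into rounds. In each round the $\mathcal V_j$ form a sparse family, and each satisfies $\int\|\mathcal V_j\|_\diamond\,dt\le\epsilon$.

### C. Stabilizer codes and fault paths

**Definition 1.** A *code circuit* acts on a fixed set of qubits. For each $n=0,1,\dots$, the qubits are divided into data and ancillas, and the data carry a stabilizer code with a sparse set of checks. Let $\mathcal C_n$ be its code space, with all ancillas in $|0\rangle$. Round $n$ applies a unitary $W_n$ with $W_n\mathcal C_{n-1}=\mathcal C_n$ and then resets the ancillas. Each $W_n$ has bounded depth, and its gates are Hermitian unitaries on a bounded number of qubits. The circuit is *cyclic* if its last code is its first.

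The allowed gates include Hadamard, CNOT, SWAP and CCZ.

Coherent faults have no probabilities, so we use fault paths [2,18]. Suppose a channel is written as $\mathcal E=\sum_\Phi\mathcal E_\Phi$, summed over sets $\Phi$ of faults. For a function $g$ of $\Phi$, put $\mathcal E[g]=\sum_\Phi g(\Phi)\mathcal E_\Phi$.

**Definition 2.** A family $(y_a)$ of $\{0,1\}$-valued functions of $\Phi$ has *strength* $\eta$ if $\|\mathcal E[\prod_{a\in S}y_a]\|_\diamond\le\eta^{|S|}$ for every set $S$.

**Lemma 1.** Let $(y_a)$ have strength $\eta\le1$. Let $y'_b$ indicate that at least $\mu$ of the $y_a$ with $a\in I_b$ equal 1. Suppose that $|I_b|\le M$ and that each $a$ lies in at most $\kappa$ of the sets $I_b$. Then $(y'_b)$ has strength $3^M\eta^{\mu/\kappa}$.

*Proof.* The product $g=\prod_{b\in S}y'_b$ depends on at most $M|S|$ variables, and vanishes unless at least $\mu|S|/\kappa$ of them equal 1. Write

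$$g=\sum_J\hat g(J)\prod_{a\in J}y_a,\qquad \hat g(J)=\sum_{J'\subseteq J}(-1)^{|J\setminus J'|}g(J').$$

Then $\hat g(J)=0$ for $|J|<\mu|S|/\kappa$, and $\sum_J|\hat g(J)|\le3^{M|S|}$. The triangle inequality gives the claim. ∎

## III. Fault-tolerant holonomic quantum computation

To run a code circuit with Eq. (1), every gate must act correctly on excited states, since the decoder works there. The bath must also reset the ancillas while leaving the data alone.

For both purposes we replace each circuit qubit by a *cell* of four physical qubits. We regard these as a circuit qubit $d$, a pointer $p$, and two guards $g,g'$:

$$\begin{aligned}X_d&=X_1X_2,&Z_d&=Z_2Z_4,&X_g&=X_1,&Z_g&=Z_1Z_2Z_3Z_4,\\ X_p&=X_1X_3,&Z_p&=Z_3Z_4,&X_{g'}&=Z_4,&Z_{g'}&=X_1X_2X_3X_4.\end{aligned}$$

Every physical single-qubit Pauli flips at least one guard. In particular,

$$X_1=X_g,\qquad Z_4=X_{g'},\qquad X_3=X_gX_p,\qquad X_2=X_gX_d. \tag{3}$$

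Penalizing the checks of a four-qubit code follows Ref. [4]. The use of an auxiliary qubit to produce holonomies on a subsystem follows Ref. [19].

### A. Scheme

Write $\nu_q=(1-Z_q)/2$. For a cell $u$, define

$$M_u=\nu_g+2\nu_{g'}+4\nu_p+8\nu_d,$$

where the last term is present only if $u$ is currently an ancilla. Let $S$ run over the checks of $\mathcal C_n$, acting on the qubits $d$. Set

$$H_n=\sum_u\big[\Lambda(\nu_g+2\nu_{g'})+\nu_p\big]+2\sum_{\rm ancillas}\nu_d+\sum_S(1-S),$$

$$H_n^{\rm cool}=\Lambda\sum_uM_u+\sum_S(1-S).$$

The ground space of both is $\mathcal C_n$, with pointers and guards in $|0\rangle$. Round $n$ starts from $H_{n-1}$ and proceeds as follows.

1. Split the layers of $W_n$ so that no term of $H_{n-1}$, conjugated by the preceding gates, meets two gates of one layer. These terms form a sparse family, so a greedy coloring keeps the depth bounded.
2. Treat the layers in order. Assign to each gate $G$ the pointer $p$ of one of its cells. Conjugate the current Hamiltonian by $U(t)=\exp[-i\theta(t)\sum_GK_G]$, first with $K_G=G\otimes X_p$ and then with $K_G=X_p$. Each rotation lasts a time $\tau$, with $\theta(t)=\frac\pi2f(t/\tau)$ for a fixed $C^2$ function $f$ going from 0 to 1.
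3. Switch to $H_n^{\rm cool}$, wait a time $\tau_c$, and switch to $H_n$.

Let the integer $B$ bound, at all times, the total norm of the terms that meet one cell and do not contain $\Lambda$. We take $\Lambda=B+1$.

**Theorem 1.** For any code circuit, this path has the following properties.

(a) $H(t)$ is a sparse sum of commuting projectors with bounded positive integer weights. Its ground energy is 0 and its gap is at least 1.

(b) The ground projector is continuous. If all the codes have distance at least $d_0$, the ground space always has distance at least $cd_0$.

(c) If the circuit is cyclic, the holonomy is the restriction of $\cdots W_2W_1$ to $\mathcal C_0$, up to a sign.

(d) In the closed system, a rotation that starts from a Hamiltonian $H_s$ has the propagator

$$\Big(\prod_GY_G\Big)U(\tau)\,e^{-iH_s\tau} \tag{4}$$

on the whole Hilbert space. The $Y_G$ are sparse commuting unitaries with $\|Y_G-1\|\le C/\tau$.

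*Proof.* Since $K_G^2=1$, the two rotations for a gate multiply to $(-iX_p)(-iG\otimes X_p)=-G$. Step 2 therefore ends at $W_nH_{n-1}W_n^\dagger$, and the switches in step 3 leave the ground space fixed.

During step 2, $H(t)$ is the conjugate of $H_{n-1}$ by a bounded-depth circuit. Such a circuit preserves the spectrum and enlarges supports by a bounded factor. This proves (a) and (b).

In the ground space of $H_s$ every pointer has a definite value, and $K_G$ flips one of them. Hence $V(t)=U(t)V(0)$ satisfies $V^\dagger\dot V=0$, which proves (c).

For (d), write the state as $U(t)e^{-iH_st}\chi(t)$. Then

$$i\dot\chi=-\dot\theta\sum_GK_G(t)\chi,\qquad K_G(t)=e^{ih_Gt}K_Ge^{-ih_Gt},$$

where $h_G$ is the sum of the terms of $H_s$ that meet $K_G$. By step 1, operators belonging to different gates commute. The propagator of $\chi$ is thus a product of commuting unitaries $Y'_G(t)$ of bounded support.

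The only term of odd weight in $h_G$ is $\nu_p$ or $1-\nu_p$. Hence $e^{i\pi h_G}=\pm Z_p$ and $K_G(t+\pi)=-K_G(t)$. It follows that $\|\int_0^tK_G(t')\,dt'\|\le\pi$ for all $t$. Integrating $Y'_G(\tau)-1=i\int_0^\tau\dot\theta K_G(t)Y'_G\,dt$ by parts gives

$$\|Y'_G(\tau)-1\|\le\pi\Big(|\dot\theta(\tau)|+\int_0^\tau(|\ddot\theta|+\dot\theta^2)\,dt\Big)\le\frac C\tau .$$

Conjugating $Y'_G(\tau)$ by $U(\tau)e^{-iH_s\tau}$ gives $Y_G$. ∎

**Remark 1.** The parity argument replaces the degeneracy-breaking step of Ref. [8], and does not require Clifford gates. As in that reference, we take switches that fix the ground space to be instantaneous. Linear ramps of a short constant duration $\delta$ also keep the gap at least 1. If the generator during a ramp is a sparse sum of bounded Lindblad terms, it can be counted as noise with $\epsilon=O(\delta)$.

### B. Fault tolerance of the scheme

The errors come from finite speed, incomplete cooling, thermal excitation and imperfect control. We collect them in

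$$\xi=\frac1\tau+e^{-\gamma_-\tau_c/4}+\gamma_+(\tau+\tau_c)e^{-\beta}+\epsilon. \tag{5}$$

Suppose some cells are declared faulty in each round. A *trajectory* is an operator obtained by running the code circuit with three changes in round $n$:

- A phase depending on the syndrome is applied before and after the round.
- $W_n$ is followed by a Pauli operator supported within bounded distance of the cells faulty in round $n$ or $n-1$. Distance refers to the gates and checks of the round.
- The reset projects the ancillas onto a basis state and replaces it by $|0\cdots0\rangle$.

**Theorem 2.** For sufficiently small $\xi$, the channel $\mathcal E$ generated by Eq. (1) has a fault-path expansion with the following properties.

(a) On inputs in the ground space, and after discarding all but the data, each $\mathcal E_\Phi$ is a linear combination of maps $\rho\mapsto T\rho T'^\dagger$. Here $T,T'$ are trajectories for the faulty cells of $\Phi$.

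(b) The indicators $z_{u,n}$ that cell $u$ is faulty in round $n$ have strength $C\xi^c$.

*Proof.* We compare Eq. (1) with a reference evolution. It keeps $H(t)$ and the jumps with $\omega\ge0$. It undoes the $Y_G$ after each rotation. At the end of each round it applies to every cell the channel $\mathcal R_u$ that resets the bits counted in $M_u$.

The true evolution is recovered by summing over three types of fault:

1. at least one Dyson insertion, in a given round, of a given $\mathcal V_j$ or of the $\omega<0$ dissipator of a given cell;
2. an insertion of $Y_G(\cdot)Y_G^\dagger-\mathrm{id}$ after a rotation;
3. the replacement of $\mathcal R_u$ by $\mathrm{id}-\mathcal R_u$.

A cell is faulty in a round if it lies in the support of a fault of that round.

*Part (a).* Call a cell *dirty* in round $n$ if it is faulty in round $n$ or $n-1$. Every other cell starts the round with $M_u=0$.

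While both guards of a cell are 0, any $\sigma$ on it raises the energy by at least $\Lambda-B=1$. Its jumps with $\omega\ge0$ then annihilate the state. Nothing else changes the guards of a cell that is not dirty, so its dissipator can be dropped throughout step 2.

Expand the dissipators of dirty cells in Dyson series, and treat their nonzero initial bits as inserted $X$ operators. Between insertions the evolution is unitary. By the proof of Theorem 1, its propagator from any time to the end of step 2 is a bounded product of layers of sparse commuting unitaries. All insertions can therefore be moved to the end, where they lie in a bounded neighborhood of the dirty cells. By Eq. (4), what remains is $\pm W_ne^{-iH_{n-1}t'}$, where $t'$ is the duration of step 2.

In step 3, a data cell outside this neighborhood has $M_u=0$, so its dissipator again vanishes. An ancilla cell outside it is coupled to nothing and is overwritten by $\mathcal R_u$. The other insertions can be moved through $e^{-iH_n^{\rm cool}t}$ with one more bounded enlargement.

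Finally, expand the inserted operators in Pauli operators, and the bits counted in the $M_u$ in the computational basis. These bits can remain nonzero only at a fault of type 3. This proves (a).

*Part (b).* We first control faults of type 3. During cooling, each $\sigma$ changes $M_u$ by a signed sum of distinct powers of two, which is nonzero. Since $\Lambda>B$, a jump with $\omega\ge0$ lowers $M_u$, and a jump that lowers $M_u$ has $\omega\ge1$.

If $M_u>0$, one of the operators in Eq. (3) clears its highest nonzero bit and lowers $M_u$. Because $\sum_\omega A_{\sigma,\omega}^\dagger A_{\sigma,\omega}=1$, the total rate of lowering is at least $\gamma_-$.

Let $Q_u$ project onto $M_u>0$, and put $F_u=2^{M_u}Q_u$ and $F_J=\prod_{u\in J}F_u$. Each lowering jump at least halves $F_u$. The Hamiltonian and the jumps of other cells commute with $F_u$. So if all noise terms of type 1 touching $J$ are absent, the cooling generator satisfies

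$$\mathcal L^\dagger(F_{J'})\le-\tfrac12\gamma_-|J'|\,F_{J'}\qquad(J'\subseteq J).$$

A Stinespring isometry $V$ for a time $t$ then obeys $(F_{J'}^{1/2}\otimes1)V=V'F_{J'}^{1/2}$ for some $V'$ with $\|V'\|\le e^{-\gamma_-t|J'|/4}$. For a partition $J=J_1\sqcup J_2$, the seminorm

$$\big\|F_{J_1}^{1/2}\,X\,F_{J_2}^{1/2}\big\|_1 \tag{6}$$

therefore contracts by $e^{-\gamma_-t|J|/4}$. An insertion outside $J$ multiplies it by at most the diamond norm of the insertion. Initially it is at most $2^{15|J|/2}\|X\|_1$.

The map $\mathrm{id}-\mathcal R_u$ has norm at most 2 and annihilates $(1-Q_u)X(1-Q_u)$. So we may replace its argument by $Q_uX+(1-Q_u)XQ_u$. Hence $\|\prod_{u\in J}(\mathrm{id}-\mathcal R_u)X\|_1$ is at most $2^{|J|}$ times the sum of the seminorms (6). Faults of type 3 on $J$ thus contribute a factor $(2^{10}e^{-\gamma_-\tau_c/4})^{|J|}$. The same holds with a reference system.

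Next, require a set of faults of types 1 and 2 to be present, and sum freely over those not specified. Organize each required fault of type 1 by the time of its first insertion. The evolution between the required insertions consists of channels. Each required fault therefore contributes at most $C\xi$, by Eq. (2) and Theorem 1(d). Requiring some faults of types 1 and 2 to be absent does not affect this bound.

For a pair $a=(u,n)$, let $x_a$ indicate a fault of type 1 or 2 touching it, and let $y_a$ indicate a fault of type 3. Then $z_a=x_a+(1-x_a)y_a$, so

$$\prod_{a\in S}z_a=\sum_{S=S_1\sqcup S_2}\ \prod_{a\in S_1}x_a\prod_{a\in S_2}(1-x_a)y_a .$$

Expand $\prod_{S_1}x_a$ in individual faults as in the proof of Lemma 1. The preceding estimates bound each summand by $(C\xi^c)^{|S_1|}(C\xi)^{|S_2|}$. Summing over partitions proves (b). ∎

**Remark 2.** We do not assume that $\gamma_+\tau$ is small. The gap protects the system while it moves, and $\gamma_+$ enters Eq. (5) only together with $e^{-\beta}$. Dynamical phases depend only on the syndrome, so the durations need no fine tuning.

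## IV. Example: universal computation with toric codes

The gates $X$, Hadamard, SWAP and CCZ are computationally universal [20]. Let Enc be the ideal encoding into the ground space. Let Dec be the ideal final decoding, specified in Sec. IV C.

**Theorem 3.** There are constants $\xi_0>0$ and $L_0$ with the following property. Let $\mathcal U$ be a circuit of these gates, of depth $D$ on $N$ qubits, and let $L\ge L_0$ be even. There is a Hamiltonian loop as in Theorem 1, on $O(NL^6)$ qubits and with $D(2L+2)$ rounds, such that:

(a) the ground space always has dimension $2^{6N}$ and distance at least $cL^2$;

(b) the holonomy is $\mathcal U$ on $N$ of the encoded qubits, tensored with a unitary on the others;

(c) if $\xi\le\xi_0$, then

$$\|\mathrm{Dec}\circ\mathcal E\circ\mathrm{Enc}-\mathcal U\|_\diamond\le C\,NDL^7\exp(-L^{1/11}). \tag{7}$$

We construct the code circuit in Secs. IV A and IV B, and prove (c) in Sec. IV C.

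### A. The codes and the logical gates

Each logical qubit has its own block, built on the cubical complex

$$\mathbb T^4\times[0,a_5]\times[0,a_6],\qquad 0\le a_5,a_6\le L/2,$$

where the torus has side $L$. Coefficients are in $\mathbb Z_2$. Qubits lie on 2-cells, $X$ checks on edges and $Z$ checks on 3-cells. A $Z$ error is a 2-chain $b$ with syndrome $\partial b$. An $X$ error is a 2-cochain $e$ with syndrome $\delta e$. The code space is spanned by uniform superpositions over cohomology classes of 2-cocycles $z$.

For $a_5=a_6=0$ this is the four-dimensional toric code [11], with six encoded qubits and distance $L^2$. Projecting cycles and restricting cocycles to $\mathbb T^4$ shows that the other codes have six encoded qubits and distance at least $L^2$.

We use one encoded qubit. Its $\bar Z$ lies on the coordinate torus $\Sigma$ in directions 1 and 2. Its $\bar X$ lies on the cells parallel to $\Sigma$ whose centers have $x_1=x_2=\frac12$.

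#### 1. Growing and shrinking

We change dimension one layer at a time. This is a unitary relative of the dimensional jumps of Ref. [21].

To pass from $Y\times[0,a]$ to $Y\times[0,a+1]$, take the new qubits from the ancillas. Apply a Hadamard gate to $l\times[a,a+1]$ for each edge $l$ of $Y$. Then, for each face $q$ of $Y$, use CNOTs to set

$$z(q\times\{a+1\})=z(q\times\{a\})+\sum_{l\in\partial q}z(l\times[a,a+1]).$$

This produces the uniform superposition of all extensions of a cocycle, so it preserves the encoded state. Shrinking is the inverse circuit.

Growth includes $Z$ errors into the larger complex and copies $X$ errors to the new top layer. Shrinking projects $Z$ errors down by one layer and restricts $X$ errors. Syndromes transform in the same way.

#### 2. Hadamard, X and SWAP gates

At $a_5=a_6=0$, consider the involution of cell centers

$$x\mapsto(x_3+\tfrac12,\ x_4+\tfrac12,\ x_1-\tfrac12,\ x_2-\tfrac12). \tag{8}$$

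It exchanges edges with 3-cells, and the support of $\bar Z$ with that of $\bar X$. Hadamard gates on all qubits, followed by the swaps (8), give the logical Hadamard gate, as in folded surface codes [22]. The gate $X$ is the operator $\bar X$, and SWAP exchanges two blocks qubit by qubit.

#### 3. CCZ gate

Take three blocks with $a_5=a_6=L/2$. Let $w$ fold the circle of length $L$ onto $[0,L/2]$ by taking the distance to 0. Define a cellular map from $\mathbb T^6$ to the first block by

$$f_1(x)=(x_1,x_2,w(x_3),w(x_4),w(x_5),w(x_6)).$$

Define $f_2$ and $f_3$ for the other blocks by first shifting the coordinates cyclically by two and four places.

Write $(v;I)$ for the cell with lowest corner $v$ and directions $I$, and $\hat e_I$ for the sum of the unit vectors in $I$. The cubical cup product is

$$(\alpha\cup\alpha')(v;I)=\sum_{I=J\sqcup J'}\alpha(v;J)\,\alpha'(v+\hat e_J;J').$$

It obeys the Leibniz rule. Following the cup-product construction of gates [23], put

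$$\Theta(z)=\int_{\mathbb T^6}f_1^*z_1\cup f_2^*z_2\cup f_3^*z_3,\qquad U_\Theta=(-1)^{\Theta(z)}.$$

Each $f_i$ is at most 16-to-one, so $U_\Theta$ is a bounded-depth circuit of CCZ gates.

The image of $f_1$ retracts onto $\Sigma$. For a cocycle $z_1$, the class of $f_1^*z_1$ is therefore $z_1(\Sigma)$ times the generator in directions 1 and 2. The other blocks give the generators in directions 3, 4 and 5, 6. On cocycles, $\Theta=z_1(\Sigma)z_2(\Sigma)z_3(\Sigma)$, so $U_\Theta$ is the logical CCZ.

Define the *shadow* of a point of a block to be the list $(w(x_1),\dots,w(x_6))$, sorted. This map is Lipschitz. The preimage of a set of diameter $R\ge1$ is covered by a bounded number of cubes of side $O(R)$. The three points $f_i(x)$ have the same shadow, and Eq. (8) changes shadows by a bounded amount.

The next lemma says that CCZ spreads syndromes only locally. See Ref. [24] for this phenomenon in color codes.

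**Lemma 2.** Let $e=\sum_ie_i$, where each cochain $e_i$ lies in one block. On the code space, $U_\Theta X(e)U_\Theta^\dagger$ equals $X(e)$ times a linear combination of products of errors $Z(b)$. In terms of shadows, each $b$ lies within bounded distance of a single $e_i$, and $\partial b$ lies within bounded distance of the union of the $\delta e_i$.

*Proof.* The operator equals $X(e)(-1)^{\Theta(z+e)+\Theta(z)}$. By trilinearity, the phase is a product of factors in which one or more arguments of $\Theta$ are replaced by some $e_i$. Each factor depends on $z$ only near one such $e_i$.

Let $z$ be a cocycle and $l$ an edge whose shadow is away from all the $\delta e_i$. By the Leibniz rule, no factor changes under $z\mapsto z+\delta l$. Averaging a factor over the group of these shifts therefore preserves its values on cocycles. In its Fourier expansion, the average removes every $Z(b)$ for which $\partial b$ contains such an edge. ∎

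#### 4. Schedule

For each layer of $\mathcal U$, all blocks grow for $L$ rounds. One round applies the CCZ gates. The blocks then shrink for $L$ rounds, and one round applies the remaining gates. The *gate rounds* are thus $L+1$ rounds apart. The decoder below acts trivially on the code space, so Theorem 1 gives parts (a) and (b) of Theorem 3.

### B. The decoder

We use a form of Toom's rule, as in Refs. [11,25]. It must work for all $a_5,a_6$, so for $X$ errors we sweep only along the torus directions.

Every cell is a torus cell times a cell $\zeta$ of the rectangle $[0,a_5]\times[0,a_6]$. Replace torus cells by their duals. The syndrome of an $X$ error becomes a family of chains $s_\zeta$ on the dual torus, of dimension $1+\dim\zeta$, with

$$\partial s_\zeta=\sum_{\zeta'\in\partial\zeta}s_{\zeta'}. \tag{9}$$

Adding a chain $b$ to the error at $\zeta$ adds $\partial b$ to $s_\zeta$. It also adds $b$ to each $s_{\zeta''}$ with $\zeta\in\partial\zeta''$.

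For $Z$ errors we use the same notation on the whole six-dimensional complex, with a single label $\zeta$ of dimension 0.

A *site* is a pair $(v,\zeta)$, where $v$ is a vertex. It is *occupied* if $v$ belongs to a cell of $s_\zeta$. Its *height*, in local coordinates, is $h=\sum_iv_i+\dim\zeta$. An occupied site is *trailing* if $v$ is the lowest corner of every cell of $s_\zeta$ containing it, and no $(v,\zeta')$ with $\zeta'\in\partial\zeta$ is occupied.

A *sweep* acts at all trailing sites at once. Let the cells of $s_\zeta$ at $v$ be $(v;I)$ for $I\in\mathcal I$, and let $i$ be the smallest direction occurring in them. The sweep applies at $\zeta$ the correction

$$b=\sum_{I\in\mathcal I,\ i\notin I}(v;I\cup\{i\}). \tag{10}$$

**Lemma 3.** Let $x$ be occupied after a sweep. Within bounded distance of $x$, there was previously an occupied site of height at most $h(x)-1$. For each direction $j$, there was also one whose coordinate $v_j$ was at least that of $x$.

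*Proof.* At a trailing site, Eq. (9) says that every set of $|I|-1$ directions lies in an even number of members of $\mathcal I$. In $\partial b$, each cell $(v;I)$ with $I\in\mathcal I$ and $i\notin I$ occurs once. By the parity condition, $(v;J\cup\{i\})$ occurs exactly when $J\cup\{i\}\in\mathcal I$. So the correction clears its own site. Every other site that it touches is higher.

If another site's correction touches $x$, that site proves the first claim. Otherwise $x$ was occupied and not trailing, so it had a lower occupied neighbor.

For the second claim, Eq. (10) uses a direction $j$ only if $(v+\hat e_j,\zeta)$ was occupied. ∎

To perform a sweep, copy each check $S$ to a fresh ancilla with the gate $\frac{1+S}2\otimes1+\frac{1-S}2\otimes X$. Then apply Pauli gates controlled on nearby ancillas. Each $W_n$ consists of the operation scheduled in Sec. IV A, followed by 20 sweeps for each error type.

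### C. The threshold

#### 1. Syndromes in space and time

Fix a fault set and a trajectory. After each round, insert the resolution of the identity into syndrome projectors. Call a nonzero term a *history*.

Sites now also carry a block, an error type and a round $n$. We include all sites of the largest complex in every round. A *seed* is a site whose checks meet the neighborhood in which that round's Pauli fault may act. Seeds depend only on $\Phi$, and we count them as occupied. By Theorem 2 and Lemma 1, their indicators have strength $\eta_0=C\xi^c$.

Join sites of rounds $n-1$ and $n$ by an edge if they have the same block and type and lie within a large constant distance. If $n$ is a gate round, also join sites of either type whose shadows are that close, provided their blocks coincide or share a gate. Distances between sites will refer to this graph.

A *box* is a set of sites of one block and type whose coordinates and round lie in given intervals. A ball of radius $1\le R\le L/2$ meets at most one gate round, and shadows change by $O(R)$ across it. Hence:

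> **(G)** Such a ball is covered by a bounded number of boxes of side $O(R)$. For $1\le r\le R$, it contains $O((R/r)^7)$ sites at mutual distance at least $r$.

A *parent* of an occupied site is an occupied neighbor in the previous round. *Ancestors* are iterated parents. The *age* of a site is the length of its longest line of ancestors. By Lemmas 2 and 3, every occupied site other than a seed has a parent.

For $Z$ errors, let $\psi_1,\dots,\psi_6$ be the coordinates of $v$. For $X$ errors, let them be $v_1,\dots,v_4,\dim\zeta,0$. Define

$$\varphi_j=\psi_j-3n\quad(1\le j\le6),\qquad\varphi_0=18n-h .$$

These seven functions sum to zero. They are single valued on boxes of side less than $L/2$. Outside gate rounds they change by at most a constant $A\ge1$ along an edge.

Let $x$ be occupied, not a seed, and not in a gate round. Apply Lemma 3 twenty times and then undo the growing or shrinking step. This gives a parent of height at most $h(x)-19$. For each $j\ge1$ it also gives a parent with $\psi_j\ge\psi_j(x)-2$. So for each $j=0,\dots,6$ there is a parent $y$ with

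$$\varphi_j(y)\ge\varphi_j(x)+1. \tag{11}$$

#### 2. Renormalization

The next argument adapts the shrinking triangles and the hierarchy of scales used for classical Toom automata [26]. Ref. [16] also treats Toom's rule hierarchically under general noise.

Let $m_k=m_0+k$ for a large integer constant $m_0$. Put $r_0=1$ and $r_{k+1}=m_k^5r_k$. Let $r_*=r_{k_*}$ be the largest scale not exceeding $L/C_*$, where $C_*$ is a large constant.

Choose a maximal set $\mathcal N_k$ of sites at mutual distance at least $r_k$. A point of $\mathcal N_0$ is *bad* if it is a seed. A point of $\mathcal N_{k+1}$ is bad if at least $m_k$ bad points of $\mathcal N_k$ lie within $10r_{k+1}$ of it. The fault set is *good* if $\mathcal N_{k_*}$ has no bad point.

A *path* will mean a sequence of occupied sites whose consecutive distances are at most a given constant $c_0$.

**Lemma 4.** If $m_0$ is large enough and $\Phi$ is good, then in every history each path stays within distance $r_*$ of its start.

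*Proof.* Let $O_0$ be the set of occupied sites. For $k\ge1$, let $O_k$ consist of those of age at least $r_k$. A site is *$k$-safe* if every bad point of $\mathcal N_k$ is at distance at least $r_k$ from it. We prove two statements by induction, with constants $\frac12\le\alpha_k\le1$.

> **(P$_k$)** Every $k$-safe $x\in O_k$ has an ancestor in $O_k$ exactly $r_k$ rounds earlier. If these steps include no gate round, then for each $j$ it has such an ancestor with $\varphi_j\ge\varphi_j(x)+\alpha_kr_k$.
>
> **(Q$_k$)** If a path from $x$ reaches distance $r_k$, then a site of $O_k$ or a bad point of $\mathcal N_k$ lies within $2r_k$ of $x$.

Both hold for $k=0$ with $\alpha_0=1$, by the existence of parents and Eq. (11). Assume them at level $k$, and write $r=r_k$, $R=r_{k+1}$ and $m=m_k$. Let $x$ be $(k+1)$-safe. Fewer than $m$ bad points of $\mathcal N_k$ lie within $9R$ of $x$. Call these points *marked*. The constants below do not depend on $k$ or $m_0$.

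*Claim.* If $z\in O_k$ is within $2R$ of $x$ and has age less than $2R$, then its age is at most $Cm^2r$, and it lies within $Cm^2r$ of a marked point.

Let $Z_0=\{z\}$, and let $Z_i$ be the set of ancestors of $z$ in $O_k$ that lie $ir$ rounds earlier. These sets are within $4R$ of $x$, and are empty for $ir\ge2R$. It suffices to show that at most $Cm^2$ of them are nonempty. Indeed, $Z_i$ is nonempty whenever $(i+1)r$ is at most the age of $z$. Also, following (P$_k$) backward from $z$ can stop only at a site within $r$ of a marked point.

Suppose first that the preceding $2R$ rounds contain no gate round. All the $Z_i$ then lie in one box of side $O(R)$. A *triangle* is a set $\{\varphi_j\le a_j\text{ for all }j\}$, and its size is $\sum_ja_j$. It is empty if its size is negative. By (G), the unsafe sites of all the $Z_i$ are covered by $O(m)$ triangles of size $O(r)$, each assigned to one index $i$.

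We cover the $Z_i$ successively, going forward in time. At each index, first add the triangles assigned to it. Next, merge two triangles whenever they contain points at which every $\varphi_j$ differs by at most $2Ar$. The merged triangle has bounds $\max(a_j,a'_j)$. Since $\sum_j\min(a_j,a'_j)\ge-14Ar$, merging does not increase

$$\Psi=\sum_{\rm triangles}(\text{size}+14Ar).$$

When no more merges are possible, consider a safe site at the next index in time. Its seven ancestors from (P$_k$) lie in a single triangle. So we may lower every $a_j$ by $r/2$, discard triangles of negative size, and still cover all safe sites.

Each such step with a nonempty cover lowers $\Psi$ by at least $r$. The added triangles contribute $O(mr)$ in total. Hence only $O(m)$ of the $Z_i$ are nonempty.

Now suppose that a gate round separates $Z_{i_0+1}$ from $Z_{i_0}$. There is no other gate round nearby. The preceding argument applies to each site of $Z_{i_0+1}$, which therefore has age $O(mr)$ and lies within $O(mr)$ of a marked point. So only $O(m)$ sets with $i>i_0$ are nonempty.

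By (P$_k$), every site of $Z_{i_0}$ also lies within $O(mr)$ of a marked point. By (G), $Z_{i_0}$ is covered by $O(m)$ triangles of size $O(mr)$. Restarting the cover there leaves $O(m^2)$ nonempty sets with $i\le i_0$. This proves the Claim.

*Proof of (P$_{k+1}$).* Call a site *old* if its age is at least $2R$. Take $m_0$ so large that $Cm^2r<R$. If $x\in O_{k+1}$, the Claim shows that $x$ is old. It therefore has an ancestor in $O_{k+1}$ exactly $R$ rounds earlier.

Suppose these $R$ steps contain no gate round, and fix $j$. We go back from $x$ in $m^5$ steps of $r$ rounds, staying on old sites. This is always possible: an old site has an ancestor $r$ rounds earlier of age at least $2R-r$, and the Claim makes that ancestor old.

If the current site is safe and its ancestor from (P$_k$) is old, we take that ancestor and gain $\alpha_kr$ in $\varphi_j$. Otherwise we take any old ancestor and lose at most $Ar$. In the second case, the current site is within $Cm^2r$ of a marked point, which happens in at most $Cm^3$ steps. We may therefore take

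$$\alpha_{k+1}=\alpha_k-Cm_k^{-2}.$$

For large $m_0$, all the $\alpha_k$ are at least $\frac12$.

*Proof of (Q$_{k+1}$).* We may assume that $x$ is $(k+1)$-safe and that no site of $O_{k+1}$ lies within $2R$ of it. Follow the path until its distance from $x$ first exceeds $R-r$. By (Q$_k$) and the Claim, each earlier site lies within $Cm^2r$ of a marked point.

The distances of these sites from $x$ thus lie in fewer than $m$ intervals of length $Cm^2r$, and change by at most $c_0$ per step. This forces $R-r-c_0\le m(Cm^2r+c_0)$, which is false for large $m_0$. The induction is complete.

If $\Phi$ is good, every site is $k_*$-safe. Then $O_{k_*}$ is empty, since (P$_{k_*}$) would otherwise give an infinite line of ancestors. Statement (Q$_{k_*}$) proves the lemma. ∎

#### 3. Proof of Theorem 3(c)

We first bound the contribution of fault sets that are not good. By (G) and Lemma 1, for large $m_0$ the bad points at successive levels have strengths

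$$\eta_{k+1}=3^{Cm_k^{35}}\,\eta_k^{\sqrt{m_k}},$$

as long as $\eta_k\le1$. Put $\lambda_k=r_k^{-1/10}\ln(1/\eta_k)$. Then

$$\lambda_{k+1}=\lambda_k-Cm_k^{35}\,r_{k+1}^{-1/10}.$$

The subtracted terms have a finite sum. We can therefore choose $\xi_0$, independently of $L$, so that every $\lambda_k\ge1$.

Since $m_{k_*}=O(\log L)$, we have $r_*\ge cL/\log^5L$. Thus $\eta_{k_*}\le\exp(-L^{1/11})$ for $L\ge L_0$. There are $O(NDL^7)$ sites, so inclusion–exclusion gives

$$\|\mathcal E[\text{not good}]\|_\diamond\le\Delta:=\big(1+e^{-L^{1/11}}\big)^{CNDL^7}-1. \tag{12}$$

Now fix a good fault set and a history. Let $\Omega_n$ be the set of checks after round $n$ that lie within a large constant distance of a site occupied in round $n-1$ or $n$. Call two checks of the same block and type adjacent if their centers differ by at most 1 in each coordinate. By Lemma 4, with a suitable $c_0$, and by (G), each connected component of $\Omega_n$ has lattice diameter $O(r_*)$.

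We need one topological fact. In a product of intervals that does not wrap around the torus, all 1-cycles and 2-cycles are boundaries. Likewise, 2-cocycles and 3-cocycles supported there are coboundaries of cochains supported in a slightly larger product. This follows from the Künneth formula, since the compactly supported cohomology of four open arcs starts in degree 4.

Each component of the syndrome can thus be filled in its bounding box, slightly enlarged. Call the product of these fillings the *standard error* of the syndrome. The map Dec measures the syndrome, undoes its standard error, unencodes, and discards the five unused qubits of each block. It acts arbitrarily if a component is too large.

A *piece* is an $X$ or $Z$ error in one block, of diameter $O(r_*)$, whose syndrome lies in $\Omega_n$. Any product of pieces with trivial total syndrome is a stabilizer, up to a phase. To see this, take $Z$ pieces $b_i$. For each component $\omega$ of $\Omega_n$ meeting $\partial b_i$, fill the part of $\partial b_i$ in $\omega$ by a chain $b_{i\omega}$ in the bounding box of $\omega$. Both

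$$b_i+\sum_\omega b_{i\omega}\qquad\text{and}\qquad\sum_ib_{i\omega}$$

are cycles of diameter $O(r_*)$. They are boundaries if $C_*$ is large. Adding them shows that $\sum_ib_i$ is a boundary. The argument for $X$ errors is the same. Consequently, any product of pieces is equivalent to the standard error of its syndrome.

We now show by induction that after each round the history equals a scalar times a standard error applied to the ideal encoded state. The scalar does not depend on that state.

Growing, shrinking and the Clifford gates map each filling from round $n-1$ to a piece. In a CCZ round, Lemma 2 adds linear combinations of errors $Z(b)$. Each $b$ lies in a bounded number of boxes of side $O(r_*)$, and $\partial b\subseteq\Omega_n$, so its connected parts are pieces. Sweeps and faults add single-qubit pieces. Syndrome phases and ancilla projections contribute scalars. After the syndrome projection, all surviving terms are equivalent to the same standard error. This closes the induction, and the constants in the piece sizes do not accumulate.

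By Theorem 2(a), $\mathrm{Dec}\circ\mathcal E[\text{good}]\circ\mathrm{Enc}=\lambda\,\mathcal U$ for a scalar $\lambda$. The full map preserves the trace, so Eq. (12) gives $|1-\lambda|\le\Delta$. The total error is at most $\min(2,2\Delta)$, which proves Eq. (7). ∎

**Remark 3.** The condition $\xi\le\xi_0$ holds for

$$\tau=\frac4{\xi_0},\qquad\tau_c=\frac4{\gamma_-}\ln\frac4{\xi_0},\qquad\beta\ge\ln\frac{4\gamma_+(\tau+\tau_c)}{\xi_0},\qquad\epsilon\le\frac{\xi_0}4 .$$

None of these values depends on the computation. An error $\delta$ is reached with $L=O(\log^{11}(ND/\delta))$. For a classical output, Dec can be replaced by a final measurement of every qubit in the $Z$ basis and efficient classical processing.

**Remark 4.** Suppose the gates of $\mathcal U$ act on consecutive qubits of a line. Place each cell at its shadow, and use the block index as a seventh coordinate. The density of qubits is bounded, and $H(t)$ is then geometrically local in seven dimensions.

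## V. Summary and Conclusion

We have proved an accuracy threshold for universal HQC in which only the system Hamiltonian is controlled. Its gap and ground-space dimension are maintained throughout the computation, including non-Clifford gates and error correction. Compared with Refs. [8,9], syndrome measurements, magic states and intervals without a Hamiltonian are no longer needed. Thermal, diabatic and coherent control errors are all tolerated at constant strength.

This realizes the behavior conjectured in Ref. [8] for a designed family of driven Hamiltonians. The drive includes the sweeps, so we have not settled the conjecture for a memory that relies on thermal relaxation alone. A classical precedent for running Toom's rule with a driven Hamiltonian and a bath is Ref. [27].

The result has limits. It assumes an encoded initial state, as Refs. [8,16] do, and the Markovian model of Eq. (1). It concerns degenerate ground spaces, and does not give fault tolerance for adiabatic optimization with a unique ground state. We have not estimated $\xi_0$, and the Hamiltonian terms, though of bounded weight, are much larger than those of Ref. [9]. Ref. [16] needs fewer dimensions and no external clock.

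Theorems 1 and 2 hold for every code circuit. A universal code circuit with a local decoder and a threshold in two or three dimensions would therefore give a holonomic threshold there as well. Finding one is the natural next problem.
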